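\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sE}{\operatorname{E}}
\newcommand{\sP}{\operatorname{P}}

\begin{document}
\title{Stability of queueing networks with arbitrary routing\\
under measurement-based admission control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An admission controller acting on partial and delayed measurements creates a feedback loop under which the usual monotonicity properties of queueing networks fail. This paper gives an exact stability criterion for such a controller in an open network with any number of nodes, arbitrary Markovian routing, and nonexponential service times. The nodes are grouped by the input rates $c_1<\dots<c_r$ at which they saturate. The network empties in linear expected time if and only if, for each $k$, the stationary admission rate is below $c_k$ when the first $k$ groups are kept saturated. The relation of this criterion to positive recurrence is analyzed, and the phase diagram of threshold control is shown to be the same for all topologies, service time distributions, and delays in the model.
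\end{abstract}

\section{Introduction}

Suppose that a network is offered more traffic than it can serve, and that it is protected by a gate which receives old and incomplete reports on the queue lengths. Leskel\"a~\cite{L06} analyzed this situation for two exponential servers in tandem, with the gate observing the second one. For admission rates that vanish at large queue lengths he found the exact stability region, and he discovered that a faster server can make the system unstable. Networks with more than two nodes, and nonexponential service and interarrival times, were left open.

A larger network may contain loops, parallel routes, and many unobserved queues in which work can accumulate. One might therefore expect the feedback to produce oscillations of growing amplitude, which no equilibrium calculation would detect. This paper shows that equilibrium calculations do suffice to answer the question: \emph{Which admission rules keep a given network stable?}

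The network has single-server nodes $V=\{1,\dots,d\}$ with unlimited buffers and first-come first-served discipline. Service times at node $i$ have mean $1/\mu_i$. A job served at $i$ moves to $j$ with probability $Q_{ij}$ and leaves with the remaining probability, where $Q$ has spectral radius less than one. Jobs are offered to the gate according to a renewal process of rate $\lambda$. Once admitted, a job enters node $i$ with probability $p_i$. Node $i$ may also receive an uncontrolled renewal stream of rate $\gamma_i\ge0$. Vectors are rows and are compared coordinatewise. We assume that $\gamma(I-Q)^{-1}<\mu$, so that the uncontrolled traffic alone can be served. All service times, interarrival times, and routing choices are independent. \emph{Each service and interarrival time distribution is assumed to have a density, a finite mean, and unbounded support.}

Fix an integer $K\ge1$ and delays $\tau_i\ge0$. The queue length vector is denoted by $X(t)$, and the reading available at time $t$ is
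\[
Y_i(t)=\min\{X_i((t-\tau_i)-),K\},\qquad i\in V.
\]
The controller has a memory with finitely many values. At each event, meaning an offered job, an uncontrolled arrival, or a service completion, it draws a new memory value and, if a job is offered, an admission decision. Their joint distribution is an arbitrary function of the old memory value, the type of the event, and $Y(t)$. Coordinates of $Y(t)$ may be ignored, and no monotonicity is required. Multiple thresholds, random thinning, window flow control, and hysteresis are all of this form. The rule is called \emph{memoryless} if the memory has only one value, so that a job is admitted with some probability $\phi(Y(t))$.

Call this system $S$. Together with the supplementary variables listed in Section~\ref{sec:sat}, $X$ is a Markov process. Let $T$ be the first time the network is empty. We say that $S$ is \emph{stable} if it has a stationary distribution and $\sE T<\infty$ for every initial state. For an irreducible Markov process on a countable space this is ergodicity, the notion used in~\cite{L06}. We say that $S$ is \emph{strongly stable} if in addition $\sE T$ is at most linear in the size of the initial state (Definition~\ref{def:stable}). Two problems will be studied.
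\begin{description}
\item[(Q1)] Determine the networks and admission rules for which $S$ is stable, or strongly stable.
\item[(Q2)] If the gate compares the queue length at one node with a threshold, determine whether all, some, or none of the thresholds stabilize the network.
\end{description}

Earlier work on related models includes the numerical study of the two-node system by Leskel\"a and Resing~\cite{LR07}, and the stability theory of Bambos and Walrand~\cite{BW89} for state-dependent acyclic networks, which excludes a feedback loop of the present kind. Overloaded Jackson networks without control were described by Goodman and Massey~\cite{GM84}, and Popov~\cite{P26} has recently classified the critically loaded ones. Stability criteria based on saturating queues are known for monotone systems, notably the saturation rule of Baccelli and Foss~\cite{BF95} and the recursive conditions of Szpankowski~\cite{S94} and of Borst, Jonckheere, and Leskel\"a~\cite{BJL08}. Without monotonicity, the induced chains of Malyshev and Menshikov~\cite{FMM95} lead to a dynamical system on the $2^d$ faces of the orthant. No general criterion can be expected in that setting, because stability is undecidable for random walks in the orthant~\cite{G02} and for deterministic priority networks~\cite{GK09}. Besides saturation, the proofs below borrow three ideas: the compactification of queue lengths used by Hunt and Kurtz~\cite{HK94}, the workload functions of fluid stability theory~\cite{D95}, and the testing of drifts against invariant measures on a boundary, as in persistence theory~\cite{SBA11}.

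The main finding is that behind a single gate only one nested chain of at most $d$ faces matters, and that this chain does not depend on the admission rule. When a constant input rate is raised from zero, the set of saturated nodes grows through sets $A_1\subset\dots\subset A_r$ at rates $c_1<\dots<c_r$, which are computed from $p,\gamma,\mu,Q$. Theorem~\ref{the:main} states that $S$ is strongly stable if and only if, for each $k$, every stationary admission rate of the network with $A_k$ saturated is less than $c_k$. For memoryless rules, Theorem~\ref{the:super} shows that the same test decides ordinary stability unless it ends in an equality. Theorem~\ref{the:critical} settles the case of equality for exponential networks whose nodes saturate one at a time. Theorem~\ref{the:phase} gives an explicit solution of~(Q2) for every overloaded network with Poisson offered traffic.

\section{Saturated networks}\label{sec:sat}

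\subsection{The state space}

Regard each arrival stream and each server as a clock. Clock $j$ rings at the ends of independent lifetimes $L_{j,0},L_{j,1},\dots$, and the clock of a server runs only while its node is nonempty. A state is a quadruple $\xi=(x,m,a,h)$. Here $x$ is the queue length vector, $m$ is the memory value, and $a_j$ is the age of the current lifetime of clock $j$, taken to be zero for an idle server. The function $h_i:[-\tau_i,0]\to\{0,\dots,K\}$ records the recent values of $\min(X_i,K)$. Given the initial state, $L_{j,0}$ is distributed as the residual lifetime at age $a_j$. We write $\tau=\max_i\tau_i$.

We allow $x_i=\infty$, in which case queue $i$ remains infinite forever. Give $\Z_+\cup\{\infty\}$ its usual compact topology and the functions $h_i$ the $L^1$ metric. The resulting state space $\cE$ is Polish, and the process $\Xi(t)$ on it is right-continuous. Every ring time has a density, so almost surely no two rings coincide, and the values of $h_i$ on a null set are irrelevant. Let $\cF_t$ be generated by the initial state and the events up to time $t$, including their outcomes. The number of events in $[0,t]$ is at most
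\[
\bar n(t)=\sum_j\bigl(1+\max\{l\ge0:L_{j,1}+\dots+L_{j,l}\le t\}\bigr).
\]
This variable has finite moments of all orders, and its law does not depend on the initial state.

For $A\subset V$, let $\cE_A$ be the set of states in which exactly the queues in $A$ are infinite. These \emph{faces} are invariant sets which partition $\cE$. The process on $\cE_A$ is denoted by $S^A$, so that $S=S^\emptyset$. Every stationary distribution on $\cE$ is a finite mixture of stationary distributions of the systems $S^A$.

\begin{definition}\label{def:stable}
Let $T_A$ be the hitting time of $O_A=\{\xi:x_i=0\text{ for all }i\notin A\}$, and let
\[
\|\xi\|_A=1+\sum_{i\notin A}x_i+\sum_j\sE_\xi L_{j,0}.
\]
The system $S^A$ is \emph{stable} if it has a stationary distribution and $\sE_\xi T_A<\infty$ for all $\xi\in\cE_A$. It is \emph{strongly stable} if also $\sup_{\xi\in\cE_A}\sE_\xi T_A/\|\xi\|_A<\infty$.
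\end{definition}

Let $U(t)$ be the number of jobs admitted in $[0,t]$, and write $P_tf(\xi)=\sE_\xi f(\Xi(t))$.

\begin{lemma}\label{lem:feller}
The function $\xi\mapsto\sE_\xi U(1)$ is bounded and continuous on $\cE$, and so is $P_tf$ for every bounded continuous $f$. If $\xi_n\to\xi$ within one face, the processes started at $\xi_n$ and $\xi$ can be coupled so that, with probability tending to one, they eventually coincide.
\end{lemma}
\begin{proof}
Let $\xi_n\to\xi$. Translation is continuous in $L^1$, so the law of a residual lifetime is continuous in total variation as a function of the age. We can therefore make the initial lifetimes of the two processes equal with probability tending to one. Use the same subsequent lifetimes and random choices in both.

The set of times at which the two initial histories give different readings has Lebesgue measure tending to zero. The mean measure of the event times of the process started at $\xi$ is locally finite and absolutely continuous, so with probability tending to one no event falls in this set. For every $M$ and all large $n$, the initial memory values agree, and so do the initial queue lengths truncated at $K+M$. On $\{\bar n(t)<M\}$ the two processes then have the same events and outcomes in $[0,t]$. Hence the states at time $t$ converge in probability. Together with $U(1)\le\bar n(1)$, this proves the first claim.

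Within one face the initial queue lengths are equal for large $n$, and the events then agree forever. The states coincide as soon as time $\tau$ has passed and every initially running clock has rung.
\end{proof}

\subsection{Occupation measures}

Let $N_i(t)$ be the number of arrivals at node $i$ in $[0,t]$ minus the number of its service completions. It is defined also for an infinite queue, and for a finite queue it equals $X_i(t)-X_i(0)$. For a probability measure $\nu$ on $\cE$, define the admission rate, the departure rates, and the drift by
\begin{gather}
u(\nu)=\sE_\nu U(1),\qquad \delta_i(\nu)=\mu_i\,\nu(x_i>0),\notag\\
g(\nu)=u(\nu)p+\gamma-\delta(\nu)(I-Q).\label{eq:drift}
\end{gather}
These are affine functions of $\nu$, and by Lemma~\ref{lem:feller} they are weakly continuous.

\begin{lemma}\label{lem:occ}
\begin{enumerate}[(i)]
\item Let $\sE_n$ refer to a sequence of initial distributions, let $\sigma_n$ be bounded stopping times, and put $t_n=\sE_n\sigma_n$. Assume that $(1+\sum_j\sE_nL_{j,0})/t_n\to0$. Then the measures
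\[
\nu_n=\frac1{t_n}\sE_n\int_0^{\sigma_n}1(\Xi(s)\in\cdot)\,ds
\]
are tight, their limit points are stationary, and $\sE_nN(\sigma_n)/t_n-g(\nu_n)\to0$.
\item Let $\hat\nu_t=t^{-1}\int_0^t1(\Xi(s)\in\cdot)\,ds$. From any initial state, almost surely, $N(t)/t-g(\hat\nu_t)\to0$, and every sequence of times tending to infinity has a subsequence along which $\hat\nu_t$ converges to a stationary distribution.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $R_j$ be the number of rings of clock $j$ in $[0,\sigma_n]$ and $W_j$ its running time in this interval. For $M>0$ put $Z_j=L_{j,0}+\sum_{l=1}^{R_j}(L_{j,l}-M)^+$. Then
\[
\Bigl|W_j-\sum_{l=1}^{R_j}L_{j,l}\Bigr|\le M+Z_j .
\]
The event $\{R_j\ge l\}$ is independent of $L_{j,l}$, so Wald's identity gives
\[
|\sE_nW_j-\sE_nR_j\,\sE L_{j,1}|\le M+\sE_nZ_j
=M+\sE_nL_{j,0}+\sE_nR_j\,\sE(L_{j,1}-M)^+ .
\]
Since $W_j\le\sigma_n$ and $M$ is arbitrary, it follows first that $\sE_nR_j=O(t_n)$, and then that
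\begin{equation}\label{eq:wald}
\sE_nR_j=\sE_nW_j/\sE L_{j,1}+o(t_n).
\end{equation}

The states in which all ages are at most $M$ and every $h_i$ is a step function with at most $M$ jumps form a compact set. The time spent outside this set before $\sigma_n$ is at most
\begin{equation}\label{eq:tight}
\sum_jZ_j+\tau+\frac{\tau}{M}\sum_jR_j .
\end{equation}
Take expectations, divide by $t_n$, and let first $n$ and then $M$ tend to infinity. This proves tightness. For bounded continuous $f$, the Markov property gives
\[
t_n|\nu_n(P_tf)-\nu_n(f)|
=\Bigl|\sE_n\int_0^{\sigma_n}\bigl(f(\Xi(s+t))-f(\Xi(s))\bigr)ds\Bigr|\le2t\sup|f| ,
\]
so all limit points are stationary by Lemma~\ref{lem:feller}. Similarly,
\[
t_nu(\nu_n)=\sE_n\int_0^{\sigma_n}\bigl(U(s+1)-U(s)\bigr)ds=\sE_nU(\sigma_n)+O(1).
\]
By~\eqref{eq:wald}, the mean numbers of service completions and uncontrolled arrivals at node $i$ are $t_n\delta_i(\nu_n)+o(t_n)$ and $t_n\gamma_i+o(t_n)$. Wald's identity for the routing choices now gives the last claim.

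(ii) The bound~\eqref{eq:tight} holds pathwise. With the strong law of large numbers in place of Wald's identity, we obtain tightness along every sequence of times tending to infinity, and the pathwise form of~\eqref{eq:wald}.

Let $\Phi_s$ be either $f(\Xi(s+q))$ or $U(s+1)-U(s)$. The variables $\Phi_s-\sE(\Phi_s\mid\cF_s)$ are bounded in $L^2$ and uncorrelated at lags exceeding $\max(q,1)$. Their time averages therefore tend to zero almost surely. Apply this with rational $q$ and a countable determining class of bounded continuous $f$. Every limit point is then invariant under $P_q$ for rational $q$, and hence for all $q$ by right-continuity. The second choice of $\Phi_s$ gives $U(t)/t-u(\hat\nu_t)\to0$. The strong law for the routing choices completes the proof.
\end{proof}

\begin{lemma}\label{lem:stat}
Every stationary distribution $\pi$ of $S^A$ satisfies $\pi(O_A)>0$ and
\begin{equation}\label{eq:balance}
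\delta_i(\pi)=\mu_i\quad(i\in A),\qquad
\delta_i(\pi)<\mu_i,\ \ g_i(\pi)=0\quad(i\notin A).
\end{equation}
If the rule is memoryless, $S^A$ has at most one stationary distribution.
\end{lemma}
\begin{proof}
Call the arrival clocks and the clocks of the servers in $A$ \emph{outer}. If the outer clocks are frozen, the nodes outside $A$ become empty in an almost surely finite time. Because the supports are unbounded, the outer clocks stay silent on any given interval $[0,t]$ with positive probability. Thus for each $\xi\in\cE_A$ we have $\sP_\xi(\Xi(t)\in O_A)>0$ for all large $t$. Hence $\pi(O_A)>0$, and the claims on $\delta$ follow. For $i\notin A$, stationarity gives $N_i(t)/t\to0$ in probability. The variables $g_i(\hat\nu_t)$ are bounded and have mean $g_i(\pi)$, so $g_i(\pi)=0$ by Lemma~\ref{lem:occ}(ii).

Now let the rule be memoryless. The outer clocks are independent renewal processes, so by the renewal theorem their age vector $a$ has the same law under all stationary distributions. Condition on $a$ and on the silence of the outer clocks in $[0,t]$. Let $q_t^\pi(a)$ be the conditional probability, under $\pi$, that the nodes outside $A$ are empty by time $t-\tau$. On this event $\Xi(t)$ is a function of $a$ and $t$ alone. Moreover, $q^\pi_t(a)\to1$ as $t\to\infty$. For any two stationary distributions $\pi,\pi'$, the measures $\pi P_t$ and $\pi'P_t$ therefore have a common nonzero component when $t$ is large. But if $\pi\ne\pi'$, the normalized positive and negative parts of $\pi-\pi'$ would be mutually singular stationary distributions.
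\end{proof}

\subsection{The order of saturation}

For a constant input rate $u\ge0$, consider the traffic equation of Goodman and Massey~\cite{GM84},
\begin{equation}\label{eq:traffic}
\alpha=up+\gamma+\beta Q,\qquad\beta=\min(\alpha,\mu).
\end{equation}
The map $\alpha\mapsto up+\gamma+\min(\alpha,\mu)Q$ is monotone, and one of its iterates is a contraction. Hence~\eqref{eq:traffic} has a unique solution $\alpha(u),\beta(u)$, which is continuous and nondecreasing in $u$. Define the \emph{saturation rate} of node $i$ by
\[
\theta_i=\inf\{u\ge0:\alpha_i(u)\ge\mu_i\}\in(0,\infty].
\]
Let $c_1<\dots<c_r$ be the distinct finite saturation rates. Put $c_0=0$, $c_{r+1}=\infty$, and
\[
A_k=\{i:\theta_i\le c_k\},\qquad 0\le k\le r+1,
\]
so that $A_0=\emptyset$ and $A_{r+1}=V$. For $u\in[c_k,c_{k+1})$ we have $\{i:\alpha_i(u)\ge\mu_i\}=A_k$. On this interval~\eqref{eq:traffic} is thus a linear system, and $\alpha$ is affine. In particular, $c_1$ is the largest $u$ with $(up+\gamma)(I-Q)^{-1}\le\mu$. We call $c_1$ the \emph{capacity} of the network and the nodes in $A_1$ its \emph{bottlenecks}.

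\begin{definition}
Level $k\in\{1,\dots,r\}$ is \emph{subcritical} if $u(\pi)<c_k$ for every stationary distribution $\pi$ of $S^{A_k}$. If the rule is memoryless and such a $\pi$ exists, we write $u_k=u(\pi)$.
\end{definition}

\section{A sufficient condition for stability}

\begin{theorem}\label{the:suff}
Let $0\le j\le r$, and assume that the levels $j+1,\dots,r$ are subcritical. Then $S^{A_j}$ is strongly stable. If the rule is memoryless, $S^{A_j}$ is positive Harris recurrent, and from every initial state $\hat\nu_t$ converges almost surely to its stationary distribution.
\end{theorem}

The proof rests on three lemmas. The first shows that on a face outside the chain $A_1,\dots,A_r$ the admission rate is automatically small, whatever the rule. We shall use the following comparison principle, valid for any $A\subset V$:
\begin{equation}\label{eq:comparison}
w_i\ge0\ \ (i\in A)\quad\text{and}\quad w_i\ge(wQ)_i\ \ (i\notin A)\quad\implies\quad w\ge0 .
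\end{equation}
It holds because $(I-Q_{A^cA^c})^{-1}\ge0$, and it applies equally to principal submatrices of $Q$.

\begin{lemma}\label{lem:flow}
Let $\pi$ be a stationary distribution of $S^A$, and let $u=u(\pi)$. Then $\delta(\pi)\ge\beta(u)$, and $u<\theta_i$ for all $i\notin A$. If $A=A_k$ and $u\ge c_k$, then $u<c_{k+1}$ and
\begin{equation}\label{eq:growth}
g(\pi)=(\alpha(u)-\mu)^+ .
\end{equation}
\end{lemma}
\begin{proof}
Write $\delta=\delta(\pi)$ and $\beta=\beta(u)$. For $i\in A$ we have $\delta_i=\mu_i\ge\beta_i$. For $i\notin A$, \eqref{eq:balance} and~\eqref{eq:traffic} give
\[
\delta_i=up_i+\gamma_i+(\delta Q)_i,\qquad\beta_i\le up_i+\gamma_i+(\beta Q)_i .
\]
Thus $\delta\ge\beta$ by~\eqref{eq:comparison}. For $i\notin A$ it follows that $\beta_i\le\delta_i<\mu_i$, which means that $u<\theta_i$.

If $A=A_k$ and $u\ge c_k$, this shows that $u\in[c_k,c_{k+1})$. Then $\beta_i=\mu_i$ on $A$ and $\beta_i=\alpha_i(u)$ off $A$, so~\eqref{eq:comparison} applies also to $\beta-\delta$. Hence $\delta=\beta$ and $g(\pi)=\alpha(u)-\beta$.
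\end{proof}

For $1\le k\le r+1$ and $B=V\setminus A_{k-1}$, let $\ell_k(y)$ be the sum of the coordinates of $y_B(I-Q_{BB})^{-1}$. This is a linear function of $y_B$ with positive coefficients. For a queue length vector it is the mean number of services that the jobs in $B$ receive before leaving $B$.

\begin{lemma}\label{lem:drain}
Let $\pi$ be a stationary distribution of $S^A$. If $A\subset A_{k-1}$, then $\ell_k(g(\pi))=0$. If $A\not\subset A_{k-1}$ and $u(\pi)<c_k$, then $\ell_k(g(\pi))<0$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:balance}. For the second, omit $\pi$ from the notation and put
\[
\eta=(up_B+\gamma_B+\delta_{B^c}Q_{B^cB})(I-Q_{BB})^{-1}.
\]
The number $u'=\max(u,c_{k-1})$ lies in $[c_{k-1},c_k)$, so~\eqref{eq:traffic} gives
\[
\eta\le(u'p_B+\gamma_B+\mu_{B^c}Q_{B^cB})(I-Q_{BB})^{-1}=\alpha_B(u')<\mu_B .
\]
Let $w=\delta_B-\eta$. By~\eqref{eq:drift}, $w(I-Q_{BB})=-g_B$. Therefore $w_i=(wQ_{BB})_i$ on $B\setminus A$, while $w_i=\mu_i-\eta_i>0$ on the nonempty set $A\cap B$. By~\eqref{eq:comparison}, $w\ge0$, and so $\ell_k(g)=-\sum_iw_i<0$.
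\end{proof}

The next lemma applies to all mixtures of stationary distributions on different faces. This is what rules out oscillations between the faces.

\begin{lemma}\label{lem:key}
Assume that the levels $j+1,\dots,r$ are subcritical. Let $\nu$ be a stationary distribution on $\cE$ with $g_i(\nu)\ge0$ for all $i\notin A_j$. Then $\nu(x_i=\infty)=0$ for all $i\notin A_j$.
\end{lemma}
\begin{proof}
Write $\nu=\sum_A\nu(\cE_A)\pi_A$, where the sum is over the faces of positive mass and $\pi_A$ is stationary for $S^A$. Let $k\le r+1$ be the smallest index such that all these sets $A$ are contained in $A_k$, and suppose that $k>j$.

Every $\pi_A$ in the sum satisfies $u(\pi_A)<c_k$. This is trivial if $k=r+1$. If $k\le r$ and $A=A_k$, it holds because level $k$ is subcritical. In the remaining case there is a node $i\in A_k\setminus A$, and Lemma~\ref{lem:flow} gives $u(\pi_A)<\theta_i\le c_k$.

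By the minimality of $k$, some $A$ in the sum is not contained in $A_{k-1}$. Lemma~\ref{lem:drain} now yields $\ell_k(g(\nu))<0$. This is impossible, because $g_i(\nu)\ge0$ outside $A_{k-1}\supset A_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:suff}]
Put $A=A_j$. Consider initial states $\xi_n\in\cE_A$ and bounded stopping times $\sigma_n$ with $t_n/\|\xi_n\|_A\to\infty$, and let $\nu$ be a limit point given by Lemma~\ref{lem:occ}(i). For $i\notin A$ we have $N_i(\sigma_n)\ge-\|\xi_n\|_A$, so $g_i(\nu)\ge0$. The queues in $A$ are infinite under $\nu$, since this is a closed condition. By Lemma~\ref{lem:key} the others are finite. Thus $\nu$ is a stationary distribution of $S^A$. Taking a fixed initial state and $\sigma_n=n$ shows that one exists.

Suppose that $S^A$ is not strongly stable. By monotone convergence we can then choose $\xi_n$ and constants $s_n$ so that $\sigma_n=\min(T_A,s_n)$ satisfies $t_n\ge n\|\xi_n\|_A$. The measures $\nu_n$ give no mass to the open set $O_A$, so neither does $\nu$. This contradicts Lemma~\ref{lem:stat}.

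Finally, let the rule be memoryless, and let $\pi$ be the unique stationary distribution of $S^A$. The first paragraph, with Lemma~\ref{lem:occ}(ii) in place of~(i), shows that $\hat\nu_t\to\pi$ almost surely. Let $\pi(G)>0$, and let $q(\xi)$ be the probability of spending infinite time in $G$. By ergodicity $q=1$ almost everywhere under $\pi$, and by the coupling in Lemma~\ref{lem:feller}, $q$ is continuous on $\cE_A$. For each $\epsilon>0$, the set $\{q>1-\epsilon\}$ is thus relatively open and has full measure, so it is almost surely visited. Hence $q=1$ on $\cE_A$, which is Harris recurrence.
\end{proof}

\section{Necessary conditions for stability}

All three results of this section use one coupling. Let $\xi\in\cE_A$, and let $A'$ be a proper subset of $A$. Define $\xi^n\in\cE_{A'}$ by replacing $x_i=\infty$ with $x_i=K+n$ for $i\in A\setminus A'$. For the process started at $\xi$, put
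\[
\zeta_n=\inf\{t:N_i(t)\le-n\text{ for some }i\in A\}.
\]
Drive both processes with the same lifetimes and random choices. Neither the servers nor the controller can distinguish a queue of length at least $K$ from an infinite one. The processes therefore have the same events and outcomes up to time $\zeta_n$, and
\begin{equation}\label{eq:coupling}
\sE_{\xi^n}T_{A'}\ge\sE_\xi\zeta_n .
\end{equation}

\subsection{The exact criterion}

\begin{theorem}\label{the:main}
The system $S$ is strongly stable if and only if all the levels $1,\dots,r$ are subcritical. More generally, $S^{A_j}$ is strongly stable if and only if the levels $j+1,\dots,r$ are subcritical.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{the:suff}. Suppose that for some $k>j$ the system $S^{A_k}$ has a stationary distribution $\pi$ with $u(\pi)\ge c_k$. By ergodic decomposition we may take $\pi$ to be ergodic. The ergodic theorem and Lemma~\ref{lem:occ}(ii) then provide a state $\xi\in\cE_{A_k}$ from which $N(t)/t\to g(\pi)$ almost surely. Since $g(\pi)\ge0$ by~\eqref{eq:growth}, we have $\zeta_n/n\to\infty$ almost surely. Fatou's lemma and~\eqref{eq:coupling} with $A'=A_j$ give $\sE_{\xi^n}T_{A_j}/n\to\infty$, whereas $\|\xi^n\|_{A_j}=O(n)$.
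\end{proof}

For a memoryless rule the criterion is a test with at most $d$ steps. The system $S^{A_r}$ is always strongly stable, so $u_r$ is defined. If $u_r<c_r$, then $S^{A_{r-1}}$ is strongly stable, so $u_{r-1}$ is defined, and so on. Each $u_k$ that is needed is the almost sure long-run admission rate of a system already known to be stable. Either all levels pass, or the test stops at a level with $u_k\ge c_k$. The next two subsections treat the two ways of stopping.

The following example shows why the gate must not influence the routing.

\begin{example}
Take three parallel exponential servers of unit rate, indexed modulo $3$, and Poisson traffic of rate $\lambda>3$. If node $i$ is busy and node $i+2$ is idle, let the gate send jobs to node $i+1$. It sends them to node $1$ if all nodes are idle, and rejects them if all are busy. With one saturated node there is no stationary distribution, because the next node is overloaded. With two or three saturated nodes, one of them receives no input in equilibrium. So no saturated system has a stationary distribution with nonnegative drift. Nevertheless, once some node is idle, no job is ever rejected again, and the network is unstable.
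\end{example}

\subsection{A supercritical level}

\begin{theorem}\label{the:super}
Assume that the rule is memoryless, the levels $k+1,\dots,r$ are subcritical, and $u_k>c_k$. Then $S$ is unstable. For each $\epsilon>0$ it has an initial state from which, with probability at least $1-\epsilon$, the network never empties and
\[
X(t)/t\to(\alpha(u_k)-\mu)^+\ne0 .
\]
\end{theorem}
\begin{proof}
Some nodes of $A_k$ may have zero drift, so we saturate only $C=\{i:\alpha_i(u_k)>\mu_i\}$. Let $B=V\setminus C$. By Lemma~\ref{lem:flow}, $u_k$ is an interior point of $[c_k,c_{k+1})$, so $C\subset A_k$. On this interval $\alpha$ is affine, and therefore $\alpha_i$ is identically $\mu_i$ there for $i\in A_k\setminus C$. Throughout the interval we thus have
\begin{equation}\label{eq:beta}
\beta_C(u)=\mu_C,\qquad\beta_B(u)=(up_B+\gamma_B+\mu_CQ_{CB})(I-Q_{BB})^{-1}.
\end{equation}
If $C$ were empty, this would give $(u_kp+\gamma)(I-Q)^{-1}\le\mu$, contrary to $u_k>c_1$.

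Let $\beta^0$ be the vector obtained by putting $u=0$ on the right-hand sides of~\eqref{eq:beta}. Then $\beta^0\le\mu$, with equality on $A_k$, because those coordinates do not depend on $u$. If $\pi'$ is a stationary distribution of $S^A$ with $A\supset C$, then~\eqref{eq:comparison} applies to $\delta(\pi')-\beta^0$. Hence $\delta_i(\pi')=\mu_i$ on $A_k$, and $A\supset A_k$ by~\eqref{eq:balance}.

Start the process at any $\xi\in\cE_C$. By Lemma~\ref{lem:occ}(ii), almost surely every limit point of $\hat\nu_t$ is stationary, has infinite queues in $C$, and has nonnegative drift outside $C$. By the previous paragraph all its queues in $A_k$ are infinite, and by Lemma~\ref{lem:key} the others are finite. It is therefore the unique stationary distribution of $S^{A_k}$. Now~\eqref{eq:growth} gives $N(t)/t\to(\alpha(u_k)-\mu)^+$ almost surely. The limit is positive on $C$, so the coupling with $A=C$ and $A'=\emptyset$ satisfies $\sP_\xi(\zeta_n=\infty)\to1$. The state $\xi^n$ has the required property for large $n$.
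\end{proof}

\subsection{A critical level}

\begin{theorem}\label{the:critical}
Assume that the rule is memoryless, all service and interarrival times are exponential, and no two nodes have the same finite saturation rate. Then $S$ is stable if and only if all levels are subcritical.
\end{theorem}
\begin{proof}
By Theorems~\ref{the:main} and~\ref{the:super}, it remains to prove instability when the levels above $k$ are subcritical and $u_k=c_k$. Put $A=A_k$, let $\pi$ be the stationary distribution of $S^A$, and let $b$ be the node with $\theta_b=c_k$.

\emph{Step 1: the drift.} By~\eqref{eq:growth}, $g_b(\pi)=0$. We claim that $g_i(\pi)>0$ for the other nodes $i\in A$. By~\eqref{eq:traffic}, the slope of $\alpha_i$ on $(c_l,c_{l+1})$ is positive exactly when an admitted job can reach $i$ along a path whose nodes, other than the last, avoid $A_l$. Let $\theta_i=c_l$ with $l<k$. The slope on $(c_{l-1},c_l)$ is positive, since $\alpha_i$ reaches $\mu_i$ at $c_l$. Stop a corresponding path at its first visit to $i$. Its earlier nodes avoid $A_{l-1}\cup\{i\}=A_l$, so the slope on $(c_l,c_{l+1})$ is positive as well. Hence $\alpha_i(c_k)>\mu_i$, as claimed.

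\emph{Step 2: regeneration.} The ages do not affect the dynamics and can be ignored. Let $z$ be the state of $S^A$ in which the nodes outside $A$ are empty, and $h_i$ is identically $K$ on $A$ and zero off $A$. We show that for some $t>\tau$, the return time to $z$ of the chain $\Xi(0),\Xi(t),\Xi(2t),\dots$ has a finite exponential moment. This is trivial if $A=V$.

Otherwise, let $\mathcal P$ be the set of stationary distributions on $\cE$ under which, almost surely, the queues in $A$ and at least one other queue are infinite. This set is convex and closed. It is compact by Lemma~\ref{lem:occ}(i), applied with stationary initial distributions and $\sigma_n=n$. By Lemma~\ref{lem:key}, its image under $g_{A^c}$ is disjoint from the nonnegative orthant. A separating hyperplane gives a linear function $\ell$ of the coordinates in $A^c$, with nonnegative coefficients, which is negative on this image. After a small perturbation and a rescaling, all the coefficients are positive and $\ell(g(\nu))\le-2$ on $\mathcal P$.

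There is an integer $t>\tau$ such that
\[
\sE_\xi\ell(N(t))\le-t\qquad\text{for all }\xi\in\cE_A\text{ with }\ell(x)>t^2 .
\]
If not, choose a violating state $\xi_n$ for each large integer $t=n$, and apply Lemma~\ref{lem:occ}(i) with $\sigma_n=n$. The mean number of events before time $n$ is $O(n)$, so any limit point $\nu$ belongs to $\mathcal P$. But it also satisfies $\ell(g(\nu))\ge-1$, a contradiction.

The number of events in $[0,t]$ is dominated by a Poisson variable. For small $\epsilon>0$, a Taylor expansion therefore shows that $F=e^{\epsilon\ell(x)}$ satisfies $P_tF\le\kappa F$ on $\{\ell(x)>t^2\}$ with some $\kappa<1$. On $\{\ell(x)\le t^2\}$, the function $P_tF$ is bounded and $\sP_\xi(\Xi(t)=z)$ is bounded away from zero. This geometric drift condition gives the exponential moment~\cite[Chapter~15]{MT93}.

\emph{Step 3: long excursions.} Start $S^A$ at $z$. The returns of the sampled chain divide the path into independent and identically distributed cycles of length at least $t$. The number of events in a cycle has a finite second moment. Let $\Delta$ be the increment of $N$ over a cycle. Theorem~\ref{the:suff} and Lemma~\ref{lem:occ}(ii) give $N(s)/s\to g(\pi)$, so $\sE\Delta_b=0$ and $\sE\Delta_i>0$ for $i\in A\setminus\{b\}$. With positive probability, a cycle consists of a single job leaving $b$ and proceeding to the exit or to another node of $A$. Thus $\sP(\Delta_b=-1)>0$, and $\Delta_b$ has a variance $\sigma^2\in(0,\infty)$.

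For positive integers $M$ and $y$, let $G(y)$ be the event that, for all $i\in A$, $N_i$ stays above $-y$ during the first $(My)^2$ cycles and is at least $My$ at their end. As $y\to\infty$, the largest number of events in one of these cycles is $o(y)$ in probability. Apply the law of large numbers for $i\ne b$, and Donsker's theorem for $b$. With $W$ a standard Brownian motion, we get
\begin{align*}
\lim_{y\to\infty}\sP(G(y))
&=\sP\Bigl(\min_{s\le M^2}\sigma W(s)>-1,\ \sigma W(M^2)\ge M\Bigr)\\
&=\sP\bigl(1\le\sigma W(1)\le1+2/M\bigr)
\end{align*}
by the reflection principle. The last probability is of order $1/M$. We can thus fix $M\ge2$ and $n$ so that $\sP(G(y))\ge M^{-2}$ for all $y\ge n$.

Consider successive blocks of cycles, and require that the increments in them satisfy $G(n),G(Mn),\dots,G(M^{l-1}n)$. This has probability at least $M^{-2l}$. On this event $\zeta_n$ exceeds the end of the $l$th block, whose duration is at least $tM^{2l}n^2$. Summing over $l\ge1$ gives $\sE_z\zeta_n=\infty$, and $S$ is unstable by~\eqref{eq:coupling}.
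\end{proof}

\section{Explicit stability regions}

\subsection{Measurements at or behind the bottlenecks}

The first consequence of the criterion is that watching one bottleneck protects the entire network, at any offered load and with any delay.

\begin{proposition}\label{pro:bottleneck}
If the gate rejects all jobs whenever $Y_b(t)=K$, for some fixed bottleneck $b$, then $S$ is strongly stable.
\end{proposition}
\begin{proof}
For $k\ge1$ the set $A_k$ contains $b$, so every stationary distribution of $S^{A_k}$ has admission rate zero.
\end{proof}

Next, let $D$ be the set of nodes outside $A_1$ which an admitted job cannot reach without first visiting $A_1$. These nodes receive jobs only from $A_1\cup D$ and from the uncontrolled streams. Hence $\alpha_D(u)$ is constant for $u\ge c_1$, and $D$ is disjoint from $A_r$. When $A_1$ is saturated, $A_1\cup D$ evolves as an uncontrolled network. This network has a stationary distribution because $S^{A_r}$ does, and it is unique by the proof of Lemma~\ref{lem:stat}. Denote its stationary reading by $Y^*$.

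\begin{proposition}\label{pro:behind}
Assume that the rule is memoryless and that $\phi$ depends only on the readings in $A_1\cup D$. Then $u_k=\lambda\sE\phi(Y^*)$ whenever $u_k$ is defined, and $S$ is strongly stable if and only if
\[
\lambda\sE\phi(Y^*)<c_1 .
\]
\end{proposition}
\begin{proof}
In $S^{A_k}$, the offered stream and the subnetwork on $A_1\cup D$ evolve independently given the initial state. The age of the offered stream converges in distribution to the same limit from every initial value, so the two are independent under a stationary distribution. This gives the formula for $u_k$. If $\lambda\sE\phi(Y^*)<c_1$, all levels are therefore subcritical. Conversely, if all levels are subcritical, then $u_1$ is defined by Theorem~\ref{the:suff}, and $u_1<c_1$.
\end{proof}

\begin{example}
Consider a line of $d$ exponential servers with distinct rates and Poisson offered traffic. Let only the last node be observed, with any delay, and assume that $c_1=\min_i\mu_i<\mu_d$. By Jackson's theorem, $Y^*_d$ is distributed as $\min(Z,K)$, where $\sP(Z\ge n)=(c_1/\mu_d)^n$. By Theorem~\ref{the:critical}, the line is stable if and only if $\lambda\sE\phi(\min(Z,K))<c_1$. The case $d=2$, with $\phi(K)=0$ and no delay, is Theorem~5(i) of~\cite{L06}.
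\end{example}

\begin{example}\label{exa:gm1}
Consider two nodes in tandem with $\mu_1<\mu_2$ and renewal offered traffic. Node~$1$ has a general service time $L$, node~$2$ is exponential, and jobs are admitted when the reading of node~$2$ is at most $H$. Here $r=1$, and node~$2$ is a GI/M/1 queue when node~$1$ is saturated. Its stationary length exceeds $H$ with probability $(\mu_1/\mu_2)s^H$, where $s\in(0,1)$ solves $s=\sE e^{-\mu_2(1-s)L}$; see~\cite{A03}. The system is thus strongly stable if and only if
\[
\lambda\bigl(1-(\mu_1/\mu_2)s^H\bigr)<\mu_1,
\]
and it is unstable under the opposite strict inequality.
\end{example}

\subsection{Phase partition for a single threshold}

Return to an arbitrary network, and assume that the offered traffic is Poisson. Fix any node $o$, and admit a job exactly when $X_o((t-\tau_o)-)\le H$. If $\lambda<c_1$, every rule is strongly stable by Theorem~\ref{the:main}. Under overload, the answer to~(Q2) is determined by $\lambda/c_1$ and by
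\[
\rho=\alpha_o(c_1)/\mu_o\le1,
\]
the load of the observed node when the network runs at capacity.

\begin{theorem}\label{the:phase}
Assume that $\lambda>c_1$.
\begin{enumerate}[(i)]
\item If $\rho=1$, then $S$ is strongly stable for every $H\in\Z_+$.
\item If $1-c_1/\lambda<\rho<1$, then $S$ is strongly stable for $H=0$, and has no stationary distribution when $H$ is large enough.
\item If $\rho\le1-c_1/\lambda$, then $S$ has no stationary distribution for any $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Proposition~\ref{pro:bottleneck}. Since the offered traffic is Poisson, every stationary distribution on $\cE$ satisfies $u(\pi)=\lambda\pi(x_o\le H)$. If $\pi$ is stationary for $S$, then Lemma~\ref{lem:flow} and $g(\pi)=0$ give
\begin{equation}\label{eq:necessary}
\lambda\pi(x_o\le H)<c_1,\qquad\pi(x_o>0)=\alpha_o(u(\pi))/\mu_o\le\rho .
\end{equation}
Together these imply $\lambda(1-\rho)<c_1$, which proves (iii).

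For (ii), first let $H=0$. If a stationary distribution $\pi$ of $S^{A_k}$ had $u(\pi)\ge c_k\ge c_1$, Lemma~\ref{lem:flow} would give $\pi(x_o>0)\ge\rho$. Then $u(\pi)\le\lambda(1-\rho)<c_1$, a contradiction. So all levels are subcritical.

Suppose finally that $S$ has stationary distributions $\pi_H$ along a sequence $H\to\infty$. The bound on the ages in the proof of Lemma~\ref{lem:occ} gives $\pi_H(a_j>M)\le\sE(L_{j,1}-M)^+/\sE L_{j,1}$. Along a subsequence, the marginals of $(x,a)$ thus converge to a probability measure $\nu$, possibly with infinite queues.

Let $P^0_t$ be the semigroup of the network that admits every job. Let $f(x,a)$ be bounded and continuous, and vanish for $x_o>M$. Couple the stationary controlled process with the uncontrolled one, starting from the same $(x,a)$ at time zero. With probability tending to one, fewer than $(H-M)/2$ events occur in the former during $[-\tau,t]$ and in the latter during $[0,t]$. On this event there are two cases. If $X_o(0)\le(H+M)/2$, no job is rejected in $[0,t]$ and the processes agree. Otherwise both have $X_o(t)>M$. Hence $\pi_H(f)-\pi_H(P^0_tf)\to0$, and $\nu(f)=\nu(P^0_tf)$ by Lemma~\ref{lem:feller}.

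The restriction of $\nu$ to $\{x_o<\infty\}$ is therefore invariant for the uncontrolled network, whose admission rate is $\lambda>c_1$. Put $w=\nu(x_o<\infty)$. Lemma~\ref{lem:flow}, applied on each face, gives $\nu(0<x_o<\infty)\ge\rho w$. By~\eqref{eq:necessary},
\[
\rho\ge\nu(x_o>0)\ge1-w+\rho w .
\]
Since $\rho<1$, this forces $w=1$. But then $\lambda\pi_H(x_o\le H)\to\lambda>c_1$ along the subsequence, contrary to~\eqref{eq:necessary}.
\end{proof}

The four phases found for the exponential tandem in~\cite[Section~4.2]{L06} thus describe every network in the model. Their boundaries depend neither on the delay nor on the shapes of the service time distributions, although by Example~\ref{exa:gm1} the largest stabilizing threshold can depend on these shapes. The paradox of the faster server is equally general. If the observed node is not a bottleneck, increasing $\mu_o$ leaves $c_1$ unchanged and sends $\rho$ to zero, so that eventually no threshold stabilizes the overloaded network.

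\section{Conclusion}

For an open network behind one gate, strong stability under an arbitrary rule with finite range, finite memory, and fixed delays is equivalent to at most $d$ inequalities. Each compares the admission rate of a saturated network with a number computed from the traffic equation. The admission rates need not have closed forms, but the criterion becomes explicit in several cases, and it determines exactly when a threshold at a given node can stabilize an overloaded network.

For ordinary stability under a memoryless rule, one case is left undecided: the test stops at an equality $u_k=c_k$, and either the distributions are not all exponential or two nodes share a finite saturation rate. For rules with memory, necessity has been proved only for strong stability. Rules that distinguish arbitrarily long queues, such as the nonconvergent input rates in~\cite{L06}, lie outside the model, as do distributions without a density or with bounded support.

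\end{document}
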